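\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{The Noether number of the non-abelian \\ group of order $pq$ for large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be an odd prime dividing $p-1$, where $p$ is a prime greater than $10^{43}$. It is shown that the Noether number of the non-abelian group of order $pq$ equals $p+q-1$ in every characteristic not dividing $pq$. This proves Pawale's conjecture for all but finitely many pairs $(p,q)$. The generalized and the separating Noether numbers of the same groups are determined as well. For the remaining pairs we give an upper bound which is linear in $p$.
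\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $\F$ a field in which $|G|$ is invertible. By the theorem of Noether \cite{noether}, Fleischmann \cite{fleischmann} and Fogarty \cite{fogarty}, invariants of degree at most $|G|$ suffice to generate the algebra $\F[V]^G$, for any finite dimensional $G$-module $V$. The least number which can replace $|G|$ in this statement is the \emph{Noether number} $\beta(G)$. More generally, $\beta_k(G)$ denotes the largest degree, over all $V$, of a homogeneous invariant lying outside $(\F[V]^G_+)^{k+1}$, so that $\beta_1(G)=\beta(G)$; see \cite{cd1}.

The general estimates for $\beta(G)$ in \cite{cd1} and \cite{hmp} proceed by reduction to a few basic groups. Among these are the non-abelian semidirect products $Z_p\rtimes Z_q$, where $p,q$ are primes and $q\mid p-1$. Their Noether number is predicted by the following conjecture (see \cite{pawale}, \cite{wehlau} and the survey \cite{cdg}).

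\begin{conjecture}[Pawale]\label{conj}
$\beta(Z_p\rtimes Z_q)=p+q-1$.
\end{conjecture}

The case $q=2$ is due to Schmid \cite{schmid} and Sezer \cite{sezer}. For $q=3$ Cziszter \cite{cz} proved that $\beta_k(Z_p\rtimes Z_3)=kp+2$ in characteristic $0$, and the group of order $21$ is settled in every non-modular characteristic in \cite{cd1}. We know of no earlier case with $q\ge5$. The lower bound
\begin{equation}\label{lower}
\beta_k(Z_p\rtimes Z_q)\ge kp+q-1
\end{equation}
always holds, since $\beta_k(G)\ge\beta_k(N)+\beta(G/N)-1$ for any normal subgroup $N$ by \cite{cd2}. Upper bounds were obtained by Cziszter and Domokos \cite{cd1}, for instance $\frac32(p+q(q-2))-2$ when $p>q(q-2)$. For large $q$ their estimates give a bound of order $p\sqrt q$; see Heged\H us, Mar\'oti and Pyber \cite[Section~2]{hmp}.

Our main result, Theorem~\ref{thm:main}, states that
\[\beta_k(Z_p\rtimes Z_q)=kp+q-1\qquad\text{for all }k\ge1\]
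whenever $p>10^{43}$. Here $q$ is any odd prime divisor of $p-1$, and the characteristic is any one not dividing $pq$. The constant has not been optimized. We do not settle Conjecture~\ref{conj} for the finitely many pairs with smaller $p$, but Theorem~\ref{thm:linear} gives $\beta(Z_p\rtimes Z_q)<\frac{11}2p$ for all pairs. As an application, Theorem~\ref{thm:sep} extends the value $p+1$ of the separating Noether number, found in \cite{cz} for $q=3$, to all odd primes $q$ when $p>10^{43}$.

As in \cite{cd1} and \cite{cz}, we rewrite monomials modulo invariants by letting $Z_q$ act on a $Z_p$-invariant divisor, a method going back to G\"obel \cite{goebel}. In \cite{cd1} about $p$ variables are set aside in order to complete a given divisor to a $Z_p$-invariant one. We show in Section~\ref{sec:reserve} that a reserve of at most $p/50$ variables is enough, and that it can be restored after each use. In Section~\ref{sec:main} the other variables are used to produce many short $Z_p$-invariant factors. When $p=2q+1$ the number of these factors is too small, and we also have to study the characters by which $Z_q$ acts on them.

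\section{Preliminaries}

From now on $q$ is an odd prime, $p=lq+1$ is a prime (so $l$ is even), and $G=A\rtimes B$ is non-abelian with $|A|=p$ and $|B|=q$. The numbers $\beta_k(G)$ are unchanged by extending the base field, so we take $\F$ algebraically closed, of characteristic not dividing $pq$. We identify the character group $\hat A$ with the additive group of the field $Z_p$. This identification may be rescaled by any non-zero factor. Through its action on $\hat A$, the group $B$ becomes the group of $l$-th powers in $Z_p^\times$. Note that $-1\notin B$. The character group $\hat B$ is also written additively.

For a $G$-module $V$ put $L:=\F[V]$ and $R:=L^G$. We choose the variables of $L$ to be $A$-eigenvectors and write $\theta(x)\in Z_p$ for the \emph{weight} of $x$. This can be done so that the variables of weight $0$ are $B$-eigenvectors, while the others are permuted by $B$, with $\theta(x^t)=t\theta(x)$. For a monomial $m=x_1\cdots x_d$ let
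\[\Phi(m):=(\theta(x_1),\dots,\theta(x_d)),\qquad \theta(m):=\theta(x_1)+\dots+\theta(x_d).\]
Thus $m$ is $A$-invariant exactly when $\Phi(m)$ is a zero-sum sequence. The \emph{height} of a sequence is the largest multiplicity of a term, and $h(m)$ is the height of $\Phi(m)$. A \emph{twist} of $m$ is a product $x_1^{t_1}\cdots x_d^{t_d}$ with $t_i\in B$. Let $\Sigma(m)$ be the set of weights of the divisors of $m$, and put $\kappa(m):=|\Sigma(m)|-1$.

By a \emph{semi-invariant} of character $\chi\in\hat B$ we mean a homogeneous $u\in L^A$ of positive degree with $u^t=\chi(t)u$ for all $t\in B$. A non-constant $A$-invariant monomial $z$ is the sum of the semi-invariants
\[z_\chi:=\frac1q\sum_{t\in B}\chi(t)^{-1}z^t\qquad(\chi\in\hat B).\]
A product of $q$ semi-invariants has a non-empty $G$-invariant subproduct, because any $q$ elements of $\hat B$ have a non-empty zero-sum subsequence.

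The Cauchy--Davenport Theorem says that $|X+Y|\ge\min\{|C|,|X|+|Y|-1\}$ for non-empty subsets $X,Y$ of a group $C$ of prime order. For monomials in variables of non-zero weight it gives
\begin{equation}\label{kappa}
\kappa(mm')\ge\min\{p-1,\kappa(m)+\kappa(m')\},\qquad \kappa(m)\ge\min\{p-1,\deg m\}.
\end{equation}
We shall use four further results on $Z_p$.
\begin{itemize}
\item[(DH)] (Dias da Silva and Hamidoune \cite{dh}.) If $X\subseteq Z_p$ and $1\le k\le|X|$, then the sums of $k$ distinct elements of $X$ take at least $\min\{p,k(|X|-k)+1\}$ values.
\item[(CP)] (Cochrane and Pinner \cite{cp}.) Every element of $Z_p$ is a sum of at most $83\sqrt l$ elements of $B$. This uses $|B|>2$.
\item[(S)] (S\'ark\"ozy \cite{sarkozy}.) If $X,Y,Z,T\subseteq Z_p$ and $|X||Y||Z||T|>p^3$, then $x+y=zt$ for some $x\in X$, $y\in Y$, $z\in Z$, $t\in T$.
\item[(W)] If $p>10^{43}$ and $f_1,\dots,f_k$ are $k\le12$ polynomials of degree one over $Z_p$ with distinct roots, then at some point all the $f_i$ are non-zero squares. Indeed, by Weil's bound \cite[Theorem~5.41]{ln} we have $\sum_x\prod_i\bigl(1+\bigl(\frac{f_i(x)}p\bigr)\bigr)\ge p-2^kk\sqrt p>2^kk$.
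\end{itemize}

For $N\le\infty$ let $J^{(N)}$ be the ideal of $L$ generated by the homogeneous invariants of positive degree at most $N$, and put $J:=J^{(p)}$. The first lemma is a variant of the identity of Fogarty and Benson, in the relative form due to Knop \cite{knop}. In the next two lemmas all monomials involve only variables of non-zero weight.

\begin{lemma}\label{lem:move}
Let $c$ be a product of $j\ge0$ semi-invariants, and let $s\neq1$ and $w$ be monomials with $-\theta(s)\in\Sigma(w)$ and $\deg(csw)\le N$. Suppose that $f\in L$ and $cswf\notin J^{(N)}$. Then for at least $j+2$ elements $t\in B$ there is a twist $w'$ of $w$ such that $cs^tw'f\notin J^{(N)}$.
\end{lemma}

\begin{proof}
Let $c=u_1\cdots u_j$, where $u_i$ has character $\chi_i$. No $u_i$ lies in $J^{(N)}$, so each $\chi_i$ is non-trivial, hence injective. Write $w=w_1w_2$ so that $z:=sw_1$ is $A$-invariant, and put $T:=\{t\in B: cz^tw_2f\notin J^{(N)}\}$. Then $1\in T$, and it suffices to show that $|T|\ge j+2$.

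Otherwise $T\subseteq\{1,t_1,\dots,t_j\}$ for some $t_i\in B\setminus\{1\}$. The element
\[\sum_{t\in B}z^t\prod_{i=1}^j\bigl(u_i^t-\chi_i(t_i)u_i\bigr)=\sum_{t\in B}cz^t\prod_{i=1}^j\bigl(\chi_i(t)-\chi_i(t_i)\bigr)\]
belongs to $J^{(N)}$, since the left hand side expands into multiples of the invariants $\sum_t(z\prod_{i\in S}u_i)^t$, where $S\subseteq\{1,\dots,j\}$. Multiply by $w_2f$. On the right hand side each term with $t\ne1$ then vanishes or lies in $J^{(N)}$. The term with $t=1$ is a non-zero scalar multiple of $cswf$, a contradiction.
\end{proof}

The second lemma refines the reduction to gapless monomials in \cite[Proposition~2.7]{cd1}, which corresponds to $j=0$.

\begin{lemma}\label{lem:rows}
Let $\mathcal M$ be a non-empty set of monomials of a common degree at most $p$. Suppose that for each $d\in\mathcal M$ and each divisor $s\ne1$ of $d$ we have $s^t(d/s)\in\mathcal M$ for at least $j+2$ elements $t\in B$. Then there is a $d\in\mathcal M$ such that the multiplicities in $\Phi(d)$ of any two weights from the same $B$-orbit differ by at most $1+\sqrt{2p/(j+1)}$. In particular
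\[h(d)\le l+1+\sqrt{2p/(j+1)}.\]
\end{lemma}

\begin{proof}
Let $\lambda_r(d)$ be the number of weights of multiplicity at least $r$ in $\Phi(d)$. Choose $d\in\mathcal M$ with $(\lambda_1(d),\lambda_2(d),\dots)$ lexicographically maximal. Fix an orbit $O\ne\{0\}$, and let $D_r$ consist of the weights in $O$ of multiplicity at least $r$.

Suppose that $r\ge1$ and $D_{r+1}\ne\emptyset$. Take a divisor $s$ of $d$ having one variable of each weight in $D_{r+1}$. Passing from $d$ to $d/s$ does not change $\lambda_1,\dots,\lambda_r$. If $tD_{r+1}\not\subseteq D_r$, then multiplying $d/s$ by $s^t$ increases one of these numbers and decreases none. Hence $tD_{r+1}\subseteq D_r$ for at least $j+2$ values of $t$. The Cauchy--Davenport Theorem in $B$ yields
\[|D_r|\ge\min\{q,|D_{r+1}|+j+1\}.\]
Let $g$ be the difference between the largest and the smallest multiplicity in $O$. Exactly $g$ of the sets $D_r$ differ from both $\emptyset$ and $O$. So $(j+1)g(g-1)/2\le p$, which gives the first claim. The second follows because the smallest multiplicity in $O$ is at most $\lfloor p/q\rfloor=l$.
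\end{proof}

We close this section with two lemmas about subsums.

\begin{lemma}\label{lem:short}
A sequence over $Z_p$ of length at least $p/10$ and height $h\le p/500$ has a zero-sum subsequence of length $20h+1$.
\end{lemma}

\begin{proof}
Set aside one term $a$. List the others with equal terms adjacent, and distribute them cyclically into $h$ classes $X_1,\dots,X_h$. Each class has more than $20$ terms and no repetitions. Moreover $\sum_i20(|X_i|-20)\ge2p-20-400h\ge p$. By (DH) and the Cauchy--Davenport Theorem, $-a$ is a sum involving $20$ distinct terms from each class.
\end{proof}

\begin{lemma}\label{lem:dilates}
Let $p>9^K$ and $t_1,\dots,t_K\in Z_p\setminus\{0,1,-1\}$. Define subsets of $Z_p$ by $E_0:=\{0,1,\dots,3^K\}$ and $E_i:=E_{i-1}+t_iE_{i-1}$. Then $|E_K|>9^K$.
\end{lemma}

\begin{proof}
The set $E_K$ contains $E_0+t_iE_0$ for each $i$. We are done if one of these sets has $(3^K+1)^2$ elements. Otherwise each $t_i$ has the form $\pm a/a'$ with distinct coprime integers $1\le a,a'\le3^K$.

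We claim that for such $a,a'$ and any integer $P\ge3^K$, the integers $ax+a'y$ with $x,y\in\{0,\dots,P\}$ include $3P+1$ consecutive ones. Say $a<a'$. Put $g:=(a-1)(a'-1)$, and recall Sylvester's theorem that every integer $\ge g$ is a non-negative integer combination of $a$ and $a'$. Let $g\le\nu\le(a+a')P-g$, and write the integer solutions of $ax+a'y=\nu$ as $(x_0+ka',y_0-ka)$. The conditions $0\le x\le P$ and $0\le y\le P$ define non-empty integer intervals $k_1\le k\le k_2$ and $k_3\le k\le k_4$. Sylvester's theorem applied to $\nu$ gives $k_1\le k_4$, and applied to $(a+a')P-\nu$ it gives $k_3\le k_2$. So the two intervals meet. Finally $(a+a')P-2g\ge3P$, because $a+a'-3\ge2(a-1)$ and $P\ge a'-1$. This proves the claim.

It follows by induction that $E_i$ contains an arithmetic progression with non-zero difference and $3^{K+i}+1$ terms. These terms are distinct since $p>9^K$.
\end{proof}

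\section{The reserve monomials}\label{sec:reserve}

In this section $p>10^{43}$ and $V^A=0$, so all variables have non-zero weight. We fix the constants
\[K:=20,\quad b:=6^K,\quad M_0:=\lceil p/9^K\rceil,\quad \rho:=(3K+1)M_0b,\quad n:=\lfloor0.98p\rfloor.\]
We have $M_0\ge b$ and $9^K/b>3325$. Hence $\rho\le p/50$ and $n+\rho\le p$.

A \emph{pair} is a product of two variables whose weights $a,a'$ satisfy $a\ne\pm a'$; it has $\kappa=3$. A \emph{tile} is a monomial of degree $b$ with $\kappa\ge9^K$. A monomial \emph{contains} $M$ tiles (or pairs) if it is divisible by a product of $M$ of them.

\begin{lemma}\label{lem:pairs}
Every monomial of degree $p+1$ outside $J$ has a twist outside $J$ which contains at least $p/10$ pairs.
\end{lemma}

\begin{proof}
For a monomial $m$ let $\nu(m)$ be the minimum, over $a\in Z_p^\times$, of the number of terms of $\Phi(m)$ different from $\pm a$. Removing a maximal family of pairs leaves only weights $\pm a$ for a single $a$, so $m$ contains at least $\nu(m)/2$ pairs. Choose a twist $m\notin J$ of the given monomial with $\nu:=\nu(m)$ maximal, and suppose that $\nu<p/5$.

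After rescaling, $m=m_0m_1$, where $m_0$ has only weights $\pm1$, while $m_1$ has no such weights and has degree $\nu$. We shall find an $A$-invariant divisor $z=z_0z_1$, with $z_i\mid m_i$, such that
\begin{equation}\label{split}
\deg z_1<\deg z_0,\qquad \deg(m_1/z_1)<\deg(m_0/z_0).
\end{equation}
If both $1$ and $-1$ occur in $\Phi(m_0)$, take $\Phi(z_0)=(1,-1)$ and $z_1=1$. Otherwise we may assume that all weights of $m_0$ equal $1$. Regard the weights of $m_1$ as integers in $[2,p-2]$. Choose $z_1\mid m_1$ of least degree such that the sum $\sigma$ of its weights is at least $2\nu$. If $\deg z_1=1$ then $\sigma\le p-2$, and otherwise $\sigma\le4\nu$. In both cases $p-\sigma>\deg z_1$. Moreover $\deg m_0-(p-\sigma)=\sigma+1-\nu>\nu$. So any $z_0\mid m_0$ of degree $p-\sigma$ satisfies \eqref{split}.

By \eqref{split} we have $1\le\deg z\le p$. Lemma~\ref{lem:move} with $c=w=1$ gives an element $t\in B\setminus\{1\}$ with $m':=z^t(m/z)\notin J$, and $t\neq-1$. In $\Phi(m')$ there are at most $\deg z_0+\deg(m_1/z_1)$ terms $\pm t$, at most $\deg(m_0/z_0)+\deg z_1$ terms $\pm1$, and at most $\nu$ terms $\pm a$ for any other $a$. All three numbers are less than $\deg m_0$. Thus $\nu(m')>\nu$, a contradiction.
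\end{proof}

\begin{lemma}\label{lem:tiles}
Let $m=dw_0w_1\cdots w_K$ be a product of monomials such that $\deg m\le p+1$, $\deg d\ge(M+b)b$ and
\begin{equation}\label{supply}
\deg(w_0\cdots w_{i-1})+\kappa(w_i)\ge p-1\qquad(i=1,\dots,K).
\end{equation}
If $f\in L$ and $mf\notin J$, then $m'f\notin J$ for some twist $m'$ of $m$ containing $M$ tiles.
\end{lemma}

\begin{proof}
Among any $b^2$ weights there are $b$ equal ones or $b$ distinct ones. So $d$ is divisible by a product of $M$ blocks of degree $b$, in each of which the weights are all equal or all distinct. A block with distinct weights is already a tile, by (DH) and $b^2/4\ge9^K$. We may assume that there is a block with equal weights. In every such block, label the $6^K$ factors by subsets of $\{1,\dots,K\}$, using each subset $3^K$ times.

We modify $m$ in $K$ steps. In step $i$, let $s$ be the product of the current factors whose label contains $i$, and let $w$ be the current twist of $w_0\cdots w_{i-1}$ multiplied by $w_i$. Then $\Sigma(w)=Z_p$ by \eqref{kappa} and \eqref{supply}. Also $\deg(sw)\le p$, as the factors labelled $\emptyset$ are not involved. By Lemma~\ref{lem:move} with $c=1$ we can replace $s$ by $s^{t_i}$ for some $t_i\ne1$, and $w$ by a twist, so that the whole product with $f$ stays outside $J$.

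At the end the weight of a factor labelled $S$ has been multiplied by $\prod_{i\in S}t_i$. A block whose weights were all $a$ now has $\Sigma=aE_K$, so it is a tile by Lemma~\ref{lem:dilates}.
\end{proof}

We call a monomial a \emph{reserve} if it has degree $\rho$ and contains $2KM_0$ tiles. Put
\[Q:=\{f\in L:\ ef\in J\text{ for every reserve }e\}.\]
This is an ideal containing $J$. Part (ii) below says that modulo $Q$ the group $B$ can be applied to any divisor, whether it is $A$-invariant or not.

\begin{proposition}\label{prop:Q}
{\rm(i)} If $L_{p+1}\not\subseteq J$, then some monomial of degree $n$ lies outside $Q$.

{\rm(ii)} Let $c$ be a product of $j$ semi-invariants and $s\ne1$ a monomial with $\deg(cs)\le n$. If $f\in L$ and $csf\notin Q$, then $cs^tf\notin Q$ for at least $j+2$ elements $t\in B$.
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:pairs} there is a monomial $m\notin J$ of degree $p+1$ containing at least $p/10$ pairs. Put $N_0:=(K+1)b^2$, so that $3^KN_0<10^{42}<p/10$. Write $m=dw_0\cdots w_K$, where $\deg d=N_0$ and $w_i$ is a product of $3^{K-i}N_0$ pairs for $i\ge1$. Then
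\[\deg(dw_i\cdots w_K)=3^{K-i+1}N_0\le\kappa(w_i),\]
so \eqref{supply} holds. By Lemma~\ref{lem:tiles} some twist of $m$ outside $J$ contains $Kb$ tiles.

Now suppose that a twist outside $J$ contains $KM$ tiles, where $b\le M\le M_0$. Write it as $dw_0\cdots w_K$, where $\deg d=(2K+1)Mb$ and each of $w_1,\dots,w_K$ is a product of $M$ tiles. Then $\deg w_0=p+1-(3K+1)Mb$, and $\kappa(w_i)\ge\min\{p-1,9^KM\}$ for $i\geq1$. So \eqref{supply} holds again, and Lemma~\ref{lem:tiles} gives a twist outside $J$ containing $2KM$ tiles.

Repeating this we reach a twist $m'\notin J$ containing $2KM_0$ tiles. It is divisible by a reserve $e$. Then $m'/e\notin Q$, and any divisor of $m'/e$ of degree $n$ is as required.

(ii) Take a reserve $e$ with $ecsf\notin J$. Write $e=we_1$, where $w$ is a product of $M_0$ tiles and $e_1$ contains $KM_0$ tiles. By \eqref{kappa} any product of $M_0$ tiles has $\kappa=p-1$. Since $\deg(csw)\le n+\rho\le p$, Lemma~\ref{lem:move} gives at least $j+2$ elements $t$ with $cs^tw'e_1f\notin J$ for some twist $w'$ of $w$.

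For such a $t$ write $w'e_1=dw_1\cdots w_K$, where each $w_i$ is a product of $M_0$ tiles. Then $\deg d=(2K+1)M_0b\ge(2KM_0+b)b$. Lemma~\ref{lem:tiles} with $w_0=1$ turns $w'e_1$ into a reserve $e'$ with $e'cs^tf\notin J$. Hence $cs^tf\notin Q$.
\end{proof}

\section{The Noether number of $Z_p\rtimes Z_q$}\label{sec:main}

The following lemma is needed only when $p=2q+1$, that is, when $B$ is the group of non-zero squares.

\begin{lemma}\label{lem:squares}
Let $p=2q+1>10^{43}$, and let $\pi_{ij}$ $(1\le i<j\le4)$ be six non-zero elements of $Z_p$ with sum $0$. Then there are $\omega_{ij}\in B$ $(1\le i,j\le4$, $i\ne j)$ such that
\[\omega_{ij}+\omega_{ji}+\pi_{ij}=0\quad(i<j),\qquad\sum_{j\ne i}\omega_{ij}=0\quad(i=1,\dots,4).\]
\end{lemma}

\begin{proof}
Eliminating the $\omega_{ji}$ with $i<j$ leaves four equations, whose matrix is the oriented incidence matrix of the complete graph on four vertices. It has rank $3$, and the system is solvable over $Z_p$ because $\sum\pi_{ij}=0$. The solutions of the homogeneous system are the antisymmetric arrays with
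\[(\omega_{12},\omega_{23},\omega_{31},\omega_{14},\omega_{24},\omega_{34})=(x,y,z,z-x,x-y,y-z).\]
So the general solution consists of twelve non-constant affine functions of $(x,y,z)\in Z_p^3$. Their zero sets are distinct planes: only those of $\omega_{ij}$ and $\omega_{ji}$ are parallel, and these differ since $\pi_{ij}\ne0$. None of the planes is parallel to the vector $(1,2,3)$. Of the $p^2$ lines with this direction, at most $66p$ contain a point common to two of the planes. Apply (W) on one of the other lines.
\end{proof}

\begin{proposition}\label{prop:main}
If $p>10^{43}$ and $V^A=0$, then $L_{p+1}\subseteq J$.
\end{proposition}

\begin{proof}
Suppose the contrary, and keep the notation of Section~\ref{sec:reserve}. A \emph{state of rank $j$} consists of a product $c=u_1\cdots u_j$ of semi-invariants and a monomial $d$ such that $\deg(cd)=n$ and $cd\notin Q$. We denote it by $(c,d)$. There is a state of rank $0$ by Proposition~\ref{prop:Q}~(i). Every state has the following properties.
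\begin{itemize}
\item The characters of $u_1,\dots,u_j$ have no non-empty zero-sum subsequence, since $J\subseteq Q$ and $n\le p$. In particular $j<q$.
\item By Proposition~\ref{prop:Q}~(ii), Lemma~\ref{lem:rows} applies to the set of all $d'$ for which $(c,d')$ is a state.
\item If $z\ne1$ is an $A$-invariant divisor of $d$, then $(cz_\chi,d/z)$ is a state of rank $j+1$ for some $\chi\in\hat B$. We say that it is obtained by \emph{extracting} $z$.
\end{itemize}
An $A$-invariant monomial of degree $3$ will be called a \emph{triple}. Put $j_0:=\lceil10^{-12}p\rceil$.

\medskip
(i) \emph{We have $l<10^8$, and there is a state of rank $j_0$ with $\deg c\le0.004p$.}

Let $(c,d)$ be a state of rank $j$ with $\deg d\ge p/10$, and assume that $d$ is as in Lemma~\ref{lem:rows}. Put $\mu:=\sqrt{p/(j+1)}$, so that $\mu>\sqrt l\ge\sqrt2$. By (CP) applied to $-1$, each non-zero orbit carries a non-empty zero-sum sequence of length at most $83\mu+1$. If all weights of some orbit have multiplicity at least $83\mu+1$ in $\Phi(d)$, then $\Phi(d)$ contains such a sequence. Otherwise
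\[h(d)\le83\mu+2+\sqrt2\mu\le86\mu\le p/500,\]
and Lemma~\ref{lem:short} applies. In both cases we can extract a divisor of degree at most $1800\mu$.

Starting from rank $0$, we get in this way a state of rank $j$ with
\[\deg c\le1800\sum_{i=1}^j\sqrt{p/i}\le3600\sqrt{pj}\]
for every $j\le10^{-8}p$. Indeed, in this range $\deg c\le0.36p$, so the condition $\deg d\ge p/10$ is preserved. Hence $q>10^{-8}p$, and both assertions follow.

\medskip
(ii) \emph{If $(c,d)$ has rank at least $j_0$ and $\deg d\ge p/10$, then there is a state $(c,d')$ with $d'$ divisible by a triple.}

By Lemma~\ref{lem:rows} and (i) we may assume that $h(d)\le l+1+\sqrt2\cdot10^6<2\cdot10^8$. So there are three disjoint sets $X,Y,Z$ of weights occurring in $d$, each of size at least $10^{-10}p$. Let $s$ be a divisor of $d$ with one variable of each weight in $Z$, and let $T$ be the set of those $t$ for which $(c,s^t(d/s))$ is a state. Then $|T|\ge10^{-12}p$, so
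\[|X||Y||Z||T|\ge10^{-42}p^4>p^3.\]
By (S), applied with $-Z$ in place of $Z$, we have $x+y+tz=0$ for some $x\in X$, $y\in Y$, $z\in Z$, $t\in T$. Then $d':=s^t(d/s)$ is divisible by a triple.

\medskip
(iii) \emph{We have $l=2$.}

Otherwise $q<p/4$. Start from the state in (i) and extract triples by means of (ii). As the rank stays below $q$, we always have $\deg c\le0.004p+3q<n-p/10$. So the process can be continued indefinitely, which is absurd.

\medskip
(iv) \emph{There are a state $(c,d)$ of rank at least $j_0$ with $\deg d>0.13p$, and a character $\psi\in\hat B$, such that}
\begin{equation}\label{pure}
cz^tg\equiv\psi(t)\,czg\pmod Q
\end{equation}
\emph{for all $t\in B$, all triples $z$ and all monomials $g$ with $\deg(czg)=n$.}

For a state let $\Omega\subseteq\hat B$ be the set of subsums of the characters of $u_1,\dots,u_j$, including $0$. Then $|\Omega|\ge j+1$ by the Cauchy--Davenport Theorem. Among the states of rank at least $j_0$ choose one for which
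\[|\Omega|-\tfrac35\deg c\]
is maximal. We keep this $c$ and this $\Omega$ for the rest of the proof. Comparison with the state in (i) gives $\deg c\le\frac53q+0.004p<0.84p$, so $\deg d>0.13p$. If $z\neq1$ is an $A$-invariant monomial and $(cz_\chi,g)$ is a state, then
\begin{equation}\label{growth}
-\chi\notin\Omega\qquad\text{and}\qquad|(\Omega+\chi)\setminus\Omega|\le\tfrac35\deg z.
\end{equation}
The first relation holds because there are no zero-sum subsequences, and the second by maximality.

Suppose here that $z$ is a triple; by (ii) this case occurs. Then $\chi\ne0$ generates $\hat B$, and $\Omega\ne\hat B$. The number of maximal arithmetic progressions of difference $\chi$ in $\Omega$ equals $|(\Omega+\chi)\setminus\Omega|$, which is at most $1$. Since $0\in\Omega$ and $-\chi\notin\Omega$, we get
\[\Omega=\{0,\chi,\dots,k\chi\},\qquad\text{where } j_0\le k:=|\Omega|-1\le q-2.\]
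The sum of the elements of $\Omega$ is $\binom{k+1}2\chi$, and $q$ does not divide $\binom{k+1}2$. Therefore $\chi$ is determined by $\Omega$; call it $\psi$. We have shown that $cz_\chi g\in Q$ for all $z,g$ as in \eqref{pure} and all $\chi\ne\psi$. As $z^t=\sum_\chi\chi(t)z_\chi$, this proves \eqref{pure}.

\medskip
(v) \emph{Relation \eqref{pure} contradicts \eqref{growth}.}

By (W) there is an $r\in B$ with $r-1\in B$, and there are $a_2,a_3\in B$ with $a_2+a_3=-r$. The elements
\[(\pi_{12},\pi_{13},\pi_{14},\pi_{23},\pi_{24},\pi_{34}):=\bigl(1,\ r^2a_2,\ r^2a_3,\ r-1,\ r(r-1),\ r^2(r-1)\bigr)\]
are non-zero and have sum $0$. Choose $\omega_{ij}\in B$ as in Lemma~\ref{lem:squares}.

Starting from the state in (iv), extract $31$ triples by (ii), and expand the $31$ new semi-invariants into monomials. This gives a state $(c,d)$ in which $d$ is divisible by a product of $31$ triples. Select one variable from each triple. There are only two non-zero orbits, so after rescaling we may assume that $16$ of the selected variables have weights in $B$. By \eqref{pure} we still have a state after applying any element of $B$ to any of the triples. So these $16$ variables can be given arbitrary weights in $B$. We obtain a state $(c,vwg)$ with
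\[v=x_0x_1x_2x_3,\quad\Phi(v)=(r-1,1,a_2,a_3),\qquad w=\prod_{i\ne j}y_{ij},\quad\theta(y_{ij})=\omega_{ij}.\]
Note that $v$ is $A$-invariant.

Now perform the following operations in order. Each factor keeps its name after being acted on.
\begin{enumerate}
\item Apply $r$ to $x_1y_{12}y_{21}$.
\item Apply $r^2$ to $x_1x_2x_3$.
\item Apply $r$ to $x_2y_{13}y_{31}$ and to $x_3y_{14}y_{41}$.
\item Apply $r$ to $x_0y_{23}y_{32}$, then to $x_0y_{24}y_{42}$, then to $x_0y_{34}y_{43}$.
\item Apply $r^{-1}$ to each of the four products $\prod_{j\ne i}y_{ij}$.
\end{enumerate}
By the choice of the weights, each of these products is a triple at the moment it is used. Altogether each $x_i$ is acted on by $r^3$, and each $y_{ij}$ is restored. The exponents of $r$ in the eleven operations add up to $6+2-4=4$, so \eqref{pure} gives
\[cv^{r^3}wg\equiv\psi(r)^4cvwg\pmod Q.\]
The same operations apply to $v^tw^t$ for any $t\in B$. Since $w$ is a product of four triples, \eqref{pure} lets us replace $w^t$ by $\psi(t)^4w$ on both sides of the resulting congruence. Hence
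\[cv^{tr^3}wg\equiv\psi(r)^4cv^twg\pmod Q\qquad\text{for all }t\in B.\]
Let $\chi\in\hat B$ be defined by $3\chi=4\psi$. As $r\ne1$ and $q>3$, the element $r^3$ generates $B$. It follows that $cv^twg\equiv\chi(t)cvwg$ for all $t$. Thus $cv_\chi wg\equiv cvwg\not\equiv0$, so $(cv_\chi,wg)$ is a state.

Write $\chi=i\psi$ with $0<i<q$. Then $3i\equiv4\pmod q$, so $i>q/3$. Recall that $\Omega=\{0,\psi,\dots,k\psi\}$. The first relation in \eqref{growth} gives $i+k<q$, and therefore
\[|(\Omega+\chi)\setminus\Omega|=\min\{i,k+1\}\ge3>\tfrac35\deg v.\]
This contradicts the second relation in \eqref{growth}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p>10^{43}$ be a prime and $q$ an odd prime divisor of $p-1$. Over any field of characteristic not dividing $pq$ we have
\[\beta_k(Z_p\rtimes Z_q)=kp+q-1\qquad\text{for all }k\ge1.\]
\end{theorem}

\begin{proof}
By \eqref{lower} only the upper bound is needed. Let $V$ be any $G$-module. A monomial with at least $p+1$ factors of non-zero weight lies in $J$, by Proposition~\ref{prop:main} applied to the $G$-complement of $V^A$. A monomial with at least $q$ factors of weight $0$ also lies in $J$, as it has a $G$-invariant divisor of positive degree at most $q$. Hence $L_{p+q}\subseteq J$.

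A monomial of degree $p+q-1$ outside $J$ has $q-1$ factors of weight $0$ and $p$ other factors. The latter have a non-empty $A$-invariant subproduct. Since $B$ has fewer than $q+1$ elements, Lemma~\ref{lem:move} with $j=q-1$, $w=1$ and $N=\infty$ shows that this monomial lies in $R_+L$. So $L_{p+q-1}\subseteq R_+L$.

As $J$ is generated by invariants of degree at most $p$, induction on $k$ now gives $L_{kp+q-1}\subseteq R_+^kL$. Thus a homogeneous invariant of degree at least $kp+q$ lies in $R_+^kL_+$. Averaging over $G$ shows that it lies in $R_+^{k+1}$.
\end{proof}

Lemmas~\ref{lem:move} and \ref{lem:rows} hold for every $p$, and they give the following bound.

\begin{theorem}\label{thm:linear}
For all odd primes $p,q$ with $q\mid p-1$, in any characteristic not dividing $pq$, we have $\beta(Z_p\rtimes Z_q)\le3p+q+\sqrt{8pq}<\frac{11}2p$.
\end{theorem}

\begin{proof}
Put $D:=\lfloor3p+q+\sqrt{8pq}\rfloor$. As above, it suffices to show that $L_D\subseteq R_+L$. Suppose not. For $j=0,\dots,q$ we construct a product $c$ of $j$ semi-invariants and a monomial $m$ such that $cm\in L_D\setminus R_+L$ and
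\[\deg c\le\sum_{i=1}^j\bigl(l+1+\sqrt{2p/i}\bigr)\le p-1+q+\sqrt{8pq}.\]
For $j=q$ this is a contradiction.

The case $j=0$ is our assumption. Given $c$ and $m$ for some $j<q$, we have $\deg m\ge2p$. If $m$ has a variable of weight $0$, move it into $c$. Otherwise write $m=dwf$ with $\deg d=p$ and $\deg w=p-1$. Every twist of $w$ has $\Sigma=Z_p$ by \eqref{kappa}. Let $\mathcal M$ be the set of twists $d'$ of $d$ such that $cd'w'f\notin R_+L$ for some twist $w'$ of $w$. By Lemmas~\ref{lem:move} and \ref{lem:rows}, some $d'\in\mathcal M$ has $h(d')\le l+1+\sqrt{2p/(j+1)}$. A sequence of length $p$ and height $h$ over $Z_p$ has a non-empty zero-sum subsequence of length at most $h$ (see \cite[Lemma~2.10]{cd1}). Let $z$ be a corresponding divisor of $d'$. For a suitable $\chi$ we can replace $c$ by $cz_\chi$ and $m$ by $(d'/z)w'f$.
\end{proof}

\section{An application to separating invariants}

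Following Kohls and Kraft \cite{kk}, let $\beta_{\sep}(G)$ be the least $d$ such that, in every $G$-module, points in different orbits can be distinguished by an invariant of degree at most $d$. Once Proposition~\ref{prop:main} is available, the argument given by Cziszter \cite[Section~4]{cz} for $q=3$ carries over to any $q$. We include it for completeness.

\begin{theorem}\label{thm:sep}
Let $p>10^{43}$ be a prime and $q$ an odd prime divisor of $p-1$. Over an algebraically closed field of characteristic not dividing $pq$ we have $\beta_{\sep}(Z_p\rtimes Z_q)=p+1$.
\end{theorem}

\begin{proof}
For the lower bound, take the module whose variables are a variable $y$ of weight $0$ and non-trivial character, together with the $B$-orbit of a variable $x$ of non-zero weight. Restrict to the plane on which $x^t$ vanishes for all $t\ne1$. An invariant of degree at most $p$ restricts to a polynomial in $x^p$ and $y^q$, whereas the invariant $\sum_t(yx^p)^t$ restricts to $yx^p$. So if $\zeta$ is a primitive $q$-th root of unity, the points $(x,y)=(1,1)$ and $(1,\zeta)$ are separated in degree $p+1$ but in no smaller degree.

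For the upper bound write $V=U\oplus W$ with $U=V^A$. By Proposition~\ref{prop:main} the $\F[W]^G$-module $\F[W]$ is generated in degree at most $p$. Hence so is each of its isotypic components, and the algebra $\F[W]^G$ is generated in degree at most $p+1$. Suppose that $(u,w)$ and $(u',w')$ agree on all invariants of degree at most $p+1$. Then $w'\in Gw$, so we may assume that $w'=w$. Also $u'\in Gu$, because $\F[U]^G$ is generated in degree at most $q$. If $\Stab_G(w)\not\subseteq A$, then this stabilizer maps onto $G/A$, and the two points lie in the same orbit.

Now let $\Stab_G(w)\subseteq A$. Take a variable $y$ of $\F[U]$, and view its character $\chi$ as a character of $G$. The function $gw\mapsto\chi(g)^{-1}$ is well defined on the orbit of $w$. Interpolate it by a polynomial and project onto the isotypic component of $\F[W]$ with character $g\mapsto\chi(g)^{-1}$. The result does not vanish at $w$. Therefore some generator $f$ of this component, of degree at most $p$, has $f(w)\ne0$. Since $yf$ is an invariant of degree at most $p+1$, we get $y(u)=y(u')$. This holds for every $y$, so $u=u'$.
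\end{proof}

\begin{thebibliography}{99}

\bibitem{cp} T. Cochrane and C. Pinner, Sum-product estimates applied to Waring's problem mod $p$, Integers 8 (2008), A46.

\bibitem{cz} K. Cziszter, The Noether number of the non-abelian group of order $3p$, Period. Math. Hungar. 68 (2014), 150--159; arXiv:1205.5834.

\bibitem{cd1} K. Cziszter and M. Domokos, Groups with large Noether bound, Ann. Inst. Fourier 64 (2014), 909--944.

\bibitem{cd2} K. Cziszter and M. Domokos, Lower bounds on the Noether number, arXiv:1706.03126.

\bibitem{cdg} K. Cziszter, M. Domokos and A. Geroldinger, The interplay of invariant theory with multiplicative ideal theory and with arithmetic combinatorics, in: Multiplicative Ideal Theory and Factorization Theory, Springer, 2016, 43--95.

\bibitem{dh} J. A. Dias da Silva and Y. O. Hamidoune, Cyclic spaces for Grassmann derivatives and additive theory, Bull. London Math. Soc. 26 (1994), 140--146.

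\bibitem{fleischmann} P. Fleischmann, The Noether bound in invariant theory of finite groups, Adv. Math. 156 (2000), 23--32.

\bibitem{fogarty} J. Fogarty, On Noether's bound for polynomial invariants of a finite group, Electron. Res. Announc. Amer. Math. Soc. 7 (2001), 5--7.

\bibitem{goebel} M. G\"obel, Computing bases for rings of permutation-invariant polynomials, J. Symbolic Comput. 19 (1995), 285--291.

\bibitem{hmp} P. Heged\H us, A. Mar\'oti and L. Pyber, Finite groups with large Noether number are almost cyclic, Ann. Inst. Fourier 69 (2019), 1739--1756.

\bibitem{knop} F. Knop, On Noether's and Weyl's bound in positive characteristic, in: Invariant Theory in All Characteristics, CRM Proc. Lecture Notes 35, Amer. Math. Soc., 2004, 175--188.

\bibitem{kk} M. Kohls and H. Kraft, Degree bounds for separating invariants, Math. Res. Lett. 17 (2010), 1171--1182.

\bibitem{ln} R. Lidl and H. Niederreiter, Finite Fields, 2nd ed., Cambridge University Press, 1997.

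\bibitem{noether} E. Noether, Der Endlichkeitssatz der Invarianten endlicher Gruppen, Math. Ann. 77 (1916), 89--92.

\bibitem{pawale} V. M. Pawale, Invariants of semidirect products of cyclic groups, Ph.D. Thesis, Brandeis University, 1999.

\bibitem{sarkozy} A. S\'ark\"ozy, On sums and products of residues modulo $p$, Acta Arith. 118 (2005), 403--409.

\bibitem{schmid} B. J. Schmid, Finite groups and invariant theory, in: Topics in Invariant Theory, Lecture Notes in Math. 1478, Springer, 1991, 35--66.

\bibitem{sezer} M. Sezer, Sharpening the generalized Noether bound in the invariant theory of finite groups, J. Algebra 254 (2002), 252--263.

\bibitem{wehlau} D. L. Wehlau, The Noether number in invariant theory, C. R. Math. Rep. Acad. Sci. Canada 28 (2006), 39--62.

\end{thebibliography}
\end{document}
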